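\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,slashed}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\gtwo}{\ensuremath{\mathrm{G}_2}}
\newcommand{\SU}{\mathrm{SU}(2)}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\FF}{\mathsf{F}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{$\mathrm{G}_2$--holonomy metrics from flat connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

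\begin{abstract}
We construct torsion-free $\gtwo$--structures from arbitrary solutions, commuting or not, of the Pantev--Wijnholt equations on a closed real analytic Riemannian $3$-manifold. They are defined outside a thin tube around a codimension-$4$ singularity of type A, D or E, and their blow-up limits are the incomplete hyperk\"ahler ends of Bielawski and Foscolo. We also determine which families of hyperk\"ahler ends occur in this way. Donaldson's adiabatic equations impose no condition on such a family. The true obstruction is a conservation law for its quadrupole moment.
\end{abstract}

\maketitle

\section{Introduction}

Consider a $\gtwo$--orbifold with singularities of transverse type $\C^2/\Gamma$ along a closed $3$-manifold $Q$. Let $G$ be the compact simple Lie group attached to the non-trivial finite group $\Gamma\subset\SU$ by the McKay correspondence. On physical grounds, Pantev and Wijnholt \cite{PW} predicted that the local deformations of the orbifold are governed by the equations
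\begin{equation}\label{eq:PW}
F_A=\Phi\wedge\Phi,\qquad d_A\Phi=0=d_A^\ast\Phi
\end{equation}
for a $G$--connection $A$ on $Q$ and an adjoint-valued $1$-form $\Phi$. By Corlette's theorem \cite{Corlette}, solutions correspond to reductive representations $\pi_1(Q)\to G^\C$.

So far the prediction has had a geometric meaning only when the components of $\Phi$ commute. In that case $\Phi$ parametrises a family of Kronheimer's ALE spaces \cite{Kronheimer} over $Q$. Under non-degeneracy assumptions such families have been used to resolve the singularity by Joyce and Karigiannis \cite{JK} for $\Gamma=\{\pm1\}$, and by Majewski \cite{Majewski} for general $\Gamma$; see also Barbosa \cite{Barbosa}. Non-commuting solutions are studied in physics as T-branes \cite{Tbranes}. To our knowledge no $\gtwo$--metrics have been constructed from them.

Bielawski and Foscolo \cite{BF} proposed a candidate for the missing fibres. Let $2=d_1<d_2\leq\dots\leq d_n$ be the degrees of the basic invariant polynomials of $G$. To every element $s$ of $\mathbb{V}=\bigoplus_i\Sym^{d_i}_0\R^3$ they attached a hyperk\"ahler $4$-manifold $M(s)^+$, usually incomplete, with an end asymptotic to $\C^2/\Gamma$. Evaluating the invariant polynomials on $\Phi$ gives a section $s_\Phi$ of $\bigoplus_i\Sym_0^{d_i}T^\ast Q$. They expected the resulting family of ends to solve Donaldson's adiabatic equations \cite{Donaldson}, and hence to give an approximate $\gtwo$--metric \cite[\S3.3.2]{BF}. We show that it gives exact ones.

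\begin{mtheorem}\label{thm:A}
Let $(Q,g)$ be a closed oriented real analytic Riemannian $3$-manifold with spinor bundle $\slashed{S}$, and let $(A,\Phi)$ be any solution of \eqref{eq:PW}. There are $R,r_1>0$ and, for all small $\epsilon>0$, torsion-free $\gtwo$--structures $\varphi_\epsilon$ on $\{R\epsilon<r<r_1\}\subset\slashed{S}/\Gamma$ with the following properties.
\begin{enumerate}
\item As $\epsilon\to0$, $\varphi_\epsilon$ converges to a torsion-free orbifold $\gtwo$--structure with singular set $(Q,g)$.
\item Near the fibre over $q\in Q$, $\epsilon^{-3}\varphi_\epsilon$ converges to the product of $\R^3$ and the end of $M(s_\Phi(q))^+$.
\item If $g$ is locally irreducible, the holonomy group of $\varphi_\epsilon$ is equal to $\gtwo$.
\end{enumerate}
\end{mtheorem}

The inner boundary cannot be avoided in general, since by \cite{Kronheimer,BF} the end of $M(s)^+$ extends to a complete ALE space only for special $s$.

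We deduce Theorem \ref{thm:A} from a criterion which applies to every section $s$, and also to closed orbifolds. Say that $s$ is an \emph{adiabatic limit} on a $\gtwo$--orbifold $N$ if the analogues of (i) and (ii) hold on $N\setminus\{r\leq R\epsilon\}$; see Definition \ref{def:limit}. Write $s_2\in\Gamma(\Sym_0^2T^\ast Q)$ for the quadratic component of $s$.

\begin{mtheorem}\label{thm:B}
Let $Q$ be a closed component, without monodromy, of the singular set of a $\gtwo$--orbifold $N$. Assume that $N$ is either closed or a tubular neighbourhood of $Q$. If a smooth section $s$ is an adiabatic limit on $N$, then
\begin{equation}\label{eq:condition}
\int_Q\Div s_2\wedge\beta=0
\end{equation}
for every closed $2$-form $\beta$ with compact support in the interior of $N$. The converse holds provided that the infinitesimal symmetries of the singularity extend to $N$ and preserve $s$.
\end{mtheorem}

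The proviso is spelled out as condition (S) in Section \ref{sec:construction}. It is empty if $\Gamma$ is not cyclic and $Q$ has no Killing fields, and it holds in the setting of Theorem \ref{thm:A}. We do not know whether the extension of the symmetries to $N$ is really needed.

When $N$ is a tubular neighbourhood, \eqref{eq:condition} says that $d\Div s_2=0$. This condition is invisible to Donaldson's equations, which we solve for \emph{every} $s$ in Proposition \ref{prop:adiabatic}. For $s=s_\Phi$ it is the conservation of the stress-energy tensor of a harmonic map \cite{BE}. Theorem \ref{thm:B} also shows that the correspondence of \cite{PW} is not a bijection at the level of these metrics: there are many more adiabatic limits than flat connections (\S\ref{sec:compare}).

The proof does not glue in a new space. We leave the orbifold in place and look for a closed $\gtwo$--structure whose torsion is confined to a tube around $Q$. Like the matter source in Einstein's equations, the torsion cannot be prescribed freely, because it satisfies a conservation law involving the unknown structure. We therefore solve for the source and the structure together. The main step is to invert a divergence operator with support in a collapsing tube, with uniform bounds (Lemma \ref{lem:tube}). The idea of restoring a constraint by compactly supported corrections comes from general relativity \cite{Corvino,MOT}.

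\section{Families of hyperk\"ahler ends}

\subsection{The normal cone}

Write $\mathrm{SO}(4)=\SU_+\cdot\SU_-$, where $\SU_-$ contains $\Gamma$ and fixes the standard hyperk\"ahler triple $\omega^0$ on $\R^4$. Let $Z$ be the identity component of the centraliser of $\Gamma$ in $\SU_-$, with Lie algebra $\mathfrak{z}$. It is trivial unless $\Gamma$ is cyclic.

Let $(Q,g)$ be a closed connected oriented Riemannian $3$-manifold. A \emph{normal cone} is a bundle $W\to Q$ with fibre $\R^4/\Gamma$ and structure group the image of $\SU_+\times Z$, together with a connection and a parallel identification of its bundle of self-dual $2$-forms with $T^\ast Q$. We denote points of $W$ by $(x,y)$, with $x\in Q$, and put $r=|y|$. Let $\mathfrak{z}_W$ be the associated bundle with fibre $\mathfrak{z}$, and $d_f$ the exterior derivative along the fibres.

The connection gives a metric $g_W=g+|dy|^2$. Tensors on $W$ will always be written in $g_W$--orthonormal frames that are constant along the fibres, and $e^1,e^2,e^3$ denotes the horizontal part of such a coframe. A section $\omega=\sum e^i\otimes\omega_i$, with $\omega_i$ vertical $2$-forms, determines
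\[
\varphi_\omega=e^{123}-\sum e^i\wedge\omega_i,\qquad \psi_\omega=\mu-\sum {\ast_Q e^i}\wedge\omega_i,\qquad \mu=\tfrac16\sum\omega_i^2 .
\]
Let $\Theta(\varphi)=\ast_\varphi\varphi$. Then $\Theta(\varphi_\omega)=\psi_\omega$ wherever $\omega$ is a hyperk\"ahler triple. We abbreviate $\varphi_{\omega^0}$ to $\varphi_W$.

\begin{definition}
A \emph{family of ends} is a section $\omega$ over some region $\{r>R\}$ which restricts to a $Z$--invariant hyperk\"ahler triple on each fibre and satisfies $\omega-\omega^0=O(r^{-4})$. The bound is required to persist under horizontal derivatives and under vertical derivatives multiplied by $r$.
\end{definition}

Radial integration from infinity gives $\omega_i=\omega_i^0+d_fa_i$ with $a_i=O(r^{-3})$. The \emph{quadrupole} of $\omega$ is the trace-free symmetric tensor
\[
\sigma_{ij}(x)=\int_{W_x\cap\{r=R'\}}(a_i\wedge\omega_j)_0 ,
\]
where the subscript denotes the trace-free part. The links are rational homology spheres and $(\omega_i\wedge\omega_j)_0=0$, so $\sigma$ is independent of $R'$ and of the choice of primitives.

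\begin{lemma}\label{lem:ends}
Every smooth section $s$ of $\bigoplus_i\Sym^{d_i}_0T^\ast Q$ determines a family of ends whose fibre over $x$ is the end of $M(s(x))^+$. The construction is natural under automorphisms of $W$. The quadrupole is $c\,s_2$, for a constant $c\neq0$ depending only on $\Gamma$.
\end{lemma}

\begin{proof}
Let $\mathcal{M}$ be the union of the $M(s)^+$, $s\in\mathbb{V}$. By \cite[\S2.2]{BF}, near $M(0)^+=(\R^4\setminus0)/\Gamma$ it is a manifold on which $s$ is a submersion. The group $\SU_+\times Z$ acts on the twistor construction, with $Z$ acting triholomorphically and fixing $s$. There is also an action of $\R_+$, with $\lambda\cdot s=(\lambda^{d_i}s_{d_i})$, which multiplies the triple by $\lambda$.

Take a level set of a positive homogeneous $\SU_+\times Z$--invariant function on $\mathcal{M}$, trivialise $s$ on it equivariantly near the link, and extend by dilations. The triple of $M(s)^+$ then becomes a triple on an exterior domain of $\R^4/\Gamma$ whose components are smooth functions of $y/r$ and $r^{-2}\cdot s$. Since $d_i\geq2$, it is $\omega^0+O(r^{-4})$ with all derivatives. By equivariance this globalises to $W$.

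The quadrupole is a smooth $\SU_+$--equivariant function of $s$ with $\sigma(\lambda\cdot s)=\lambda^2\sigma(s)$. Taylor's theorem and Schur's lemma give $\sigma=c\,s_2$. On a complete ALE space, Stokes' theorem gives $\sigma_{ij}=-([\omega_i]\cdot[\omega_j])_0$, which is non-zero for generic periods. These spaces are among the $M(s)^+$ \cite[\S3.3]{BF}, so $c\neq0$.
\end{proof}

\subsection{Donaldson's equations}

Put $\underline\omega=-\sum e^i\wedge\omega_i$ and $\underline\Theta=-\sum\ast_Qe^i\wedge\omega_i$. For hyperk\"ahler fibres, the adiabatic equations of \cite[\S2.1]{Donaldson} ask for an Ehresmann connection $H$ with
\begin{equation}\label{eq:adiabatic}
d_H\underline\omega=0,\qquad d_H\underline\Theta=0,\qquad d_H\mu=0 .
\end{equation}
The next proposition, which is not needed later, confirms the expectation of \cite{BF} in its literal form.

\begin{prop}\label{prop:adiabatic}
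For every family of ends, \eqref{eq:adiabatic} has a solution on $\{r>R\}$ for large $R$. It differs from the connection of $W$ by $O(r^{-3})$.
\end{prop}

\begin{proof}
Add vertical vector fields $V_i$ to the horizontal lifts of $e_i$, and put $D_i=\nabla_i+\Lie_{V_i}$. Identify vertical vectors with covectors using the fibre metric, whose complex structures we call $I_j$. Then $D_i\omega_j=d_f(\nabla_ia_j+I_jV_i)$. The first two equations say that this is symmetric and trace-free in $i,j$.

The map sending $V$ to $\beta_0=\sum I_iV_i$ and $\beta_l=\sum\varepsilon_{ijl}I_jV_i$ is an isomorphism onto the subspace $2\beta_0+\sum I_l\beta_l=0$. Let $\gamma_0=\sum\nabla_ia_i$ and $\gamma_l=\sum\varepsilon_{ijl}\nabla_ia_j$. We can therefore arrange $\beta_l+\gamma_l=d_ff_l$ for $l=0,\dots,3$ as soon as
\[
2d_ff_0+\sum I_ld_ff_l=2\gamma_0+\sum I_l\gamma_l .
\]
On $\R^4$ the left-hand side is a Dirac operator, which is an isomorphism from the H\"older space of weight $r^{-2}$ to that of weight $r^{-3}$. For large $R$ our operator extends from $\{r>R\}$ to a small perturbation of it. So we can solve for $f$, smoothly in $x$, and $V=O(r^{-3})$.

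Finally write $D_i\mu=2\lambda_i\mu$ and $D_i\omega_j\wedge\omega_l=2S_{ijl}\mu$. Then $S_{ijl}=S_{jil}$ and $S_{ijl}+S_{ilj}=2\lambda_i\delta_{jl}$, so $S_{ijl}=\lambda_i\delta_{jl}+\lambda_j\delta_{il}-\lambda_l\delta_{ij}$. Hence $\lambda_l=-\sum_iS_{iil}=0$.
\end{proof}

\section{Construction of torsion-free $\gtwo$--structures}\label{sec:construction}

Let $(N,\varphi_0)$ be a compact connected orbifold with a torsion-free $\gtwo$--structure. Let $Q$ be a component of its singular set which is a closed $3$-manifold with transverse singularity $\R^4/\Gamma$. We assume that $Q$ has \emph{no monodromy}, meaning that its normal bundle $W$ is a normal cone as above. We also assume that $N$ is either closed, or a tube $\{r\leq r_1\}$ inside a slightly larger tubular neighbourhood $N'$ of $Q$.

The exponential map identifies a neighbourhood of $Q$ with one in $W$, and we fix a radial cut-off function $\chi$ supported there and equal to $1$ near $Q$. Since $Q$ is totally geodesic and $\varphi_0$ is parallel,
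\begin{equation}\label{eq:Fermi}
\varphi_0=\varphi_W+O(r^2).
\end{equation}
Let $\mathcal{A}$ be the identity component of the compact group $\mathrm{Aut}(N,\varphi_0)$. Let $\mathfrak{k}$ be the direct sum of the spaces of Killing fields of $Q$ and of parallel sections of $\mathfrak{z}_W$. The first half of the proviso in Theorem \ref{thm:B} is the following condition.
\begin{itemize}
\item[(S)] Every Killing field of $Q$ is the restriction of an element of $\mathrm{Lie}\,\mathcal{A}$. For every parallel section $b$ of $\mathfrak{z}_W$, the vertical vector field $by$ extends to an element of $\mathrm{Lie}\,\mathcal{A}$.
\end{itemize}

Fix an integer $\ell\geq2$. We work with torsion-free structures of class $C^\ell$; these are real analytic in harmonic coordinates.

\begin{definition}\label{def:limit}
A family of ends $\omega$ is an \emph{adiabatic limit} on $N$ if there are $R>0$ and, for all small $\epsilon$, torsion-free $\gtwo$--structures $\varphi_\epsilon$ on $N\setminus\{r\leq R\epsilon\}$ such that, as $\epsilon\to0$,
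\[
\varphi_\epsilon\to\varphi_0\ \text{ in }C^\ell_{loc}(N\setminus Q),\qquad \varphi_\epsilon(x,\epsilon y)\to\varphi_\omega(x,y)\ \text{ in }C^\ell_{loc}(\{r>R\}).
\]
\end{definition}

By Lemma \ref{lem:ends}, Theorem \ref{thm:B} is a special case of the following.

\begin{theorem}\label{thm:main}
Let $\omega$ be a family of ends with quadrupole $\sigma$. If $\omega$ is an adiabatic limit on $N$, then $\int_Q\Div\sigma\wedge\beta=0$ for all closed $2$-forms $\beta$ with compact support in the interior of $N$. The converse is true if \textup{(S)} holds and $\omega$ is $\mathcal{A}$--invariant.
\end{theorem}

We use three standard facts. First, every closed $\gtwo$--structure satisfies
\begin{equation}\label{eq:Bianchi}
d\Theta(\varphi)\wedge\iota_v\varphi=0
\end{equation}
for all vectors $v$ \cite[Lemma 1]{Donaldson}. Secondly, $\Theta(\varphi)\wedge\dot\varphi$ is three times the variation of $\vol_\varphi$; in particular $\Theta(\varphi)\wedge\iota_v\varphi=3\,\iota_v\vol_\varphi$. Thirdly, the derivative of $\Theta$ at $\varphi_0$ is $L=\ast(\frac43\pi_1+\pi_7-\pi_{27})$, the Laplacian of $\varphi_0$ commutes with the type decompositions, and $d$ maps coclosed forms in $\Omega^2_{14}$ into $\Omega^3_{27}$ \cite{Bryant}.

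\subsection{Linear theory}

Let $t>0$ be small, $T=\{r\leq t\}$ and $\hat r=(1+r^2/t^2)^{1/2}$. All constants below are independent of $t$.

In orbifold charts near $Q$ let $\mathcal{V}$ consist of the vector fields $\partial_{x_i}$, $y_i\partial_{y_j}$ and $t\partial_{y_j}$. In the remaining charts of a finite atlas let it consist of the coordinate vector fields. From now on a bound $O(\cdot)$ includes all derivatives along $\mathcal{V}$. Put $k=\ell+5$ and
\[
|\xi|_k=t^{-2}\sum_{j\leq k}\sum_{V_i\in\mathcal{V}}\|V_1\cdots V_j\xi\|_{L^2},\qquad \|\xi\|=|\xi|_k+|t\nabla\xi|_k .
\]
We write $\|\xi\|_T$ for the same expression restricted to $T$.

Dilate $T$ and the shells $r\sim2^jt$ in the fibres, to unit size. Then $|\xi|_k^2$ becomes a sum of squares of ordinary $H^k$ norms, with weights $2^{4j}$. Hence both norms are submultiplicative up to a constant, and $\xi$ and its first $\ell+1$ derivatives along $\mathcal{V}$ are bounded by $C\hat r^{-2}|\xi|_k$. A tensor which is $O(\hat r^{-3})$ has bounded norm. A pseudodifferential operator of order zero is uniformly bounded for $\|\cdot\|$, because its iterated commutators with smooth vector fields again have order zero.

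\subsubsection{The linearised equation} Put $Dv=\Lie_v\varphi_0=d\iota_v\varphi_0$. Up to a constant, $D^\ast=\pi_7d^\ast$, and both operators commute with $\Delta$. The symbol of $D$ is injective at every non-zero \emph{complex} covector, since $\mathfrak{g}_2^\C$ contains no matrix of rank one.

\begin{lemma}\label{lem:Green}
There is a linear map $\mathsf{G}$ from $4$-forms to exact $3$-forms, with $\|\mathsf{G}K\|\leq C\|K\|$, such that
\[
d(K-L\mathsf{G}K)=d{\ast Du}
\]
for some vector field $u$. The field $u$ vanishes on $\partial N$, and is orthogonal to $\ker D$ if $N$ is closed.
\end{lemma}

\begin{proof}
Inverting $D^\ast D$, with Dirichlet conditions if there is a boundary, write $\ast K=Du+\kappa$ with $D^\ast\kappa=0$. Suppose that $\beta$ is a $3$-form such that $D^\ast\beta=0$ and $\kappa-\Delta\beta$ is coclosed. Then $d^\ast\beta\in\Omega^2_{14}$, so $dd^\ast\beta\in\Omega^3_{27}$, and $\mathsf{G}K=-dd^\ast\beta$ solves the equation. If $N$ is closed, we obtain $\beta$ by applying the Green's operator of $\Delta$ to $\kappa$. Then $\mathsf{G}$ is pseudodifferential of order zero and we are done.

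If $N$ is a tube, let $\Delta^{-1}$ be the solution operator for the Dirichlet problem. Then $D^\ast\Delta^{-1}\kappa$ is harmonic. We want to cancel it by adding a harmonic form to $\Delta^{-1}\kappa$, and it suffices to do so on $\partial N$. Let $\mathsf{B}$ send the boundary value of a harmonic $3$-form $\beta$ to $D^\ast\beta|_{\partial N}$. This is a pseudodifferential operator of order one. Its symbol is that of $D^\ast$ at a complex null covector, and so is surjective. We claim that $\mathsf{B}$ is onto.

Let $\nu$ be an element of the cokernel, necessarily smooth, and regard it as a distribution on $N'$ carried by $\partial N$. Solve $\Delta v=\nu$ with $v\in H^1_0(N')$. Define a $3$-form $\zeta$ supported in $N$ by $\langle\zeta,\kappa'\rangle=\langle\nu,D^\ast\Delta^{-1}(\kappa'|_N)\rangle$. As $\nu$ annihilates the image of $\mathsf{B}$, we have $\Delta\zeta=D\nu$. So $h=Dv-\zeta$ is harmonic, hence real analytic, and $Dv=h$ on $N'\setminus N$.

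The equation $Dv=h$ prescribes the symmetric part of $\nabla v$. By the usual prolongation of Killing's equation, $(v,dv^\flat,1)$ is then parallel on $N'\setminus N$ for a real analytic connection on $TN'\oplus\Lambda^2\oplus\R$. Such sections can be continued along all paths \cite[\S II.10]{KN}. The collar $N'\setminus N$ is connected and its fundamental group maps onto the orbifold fundamental group of $N'$. Hence $v|_{N'\setminus N}$ extends to a real analytic vector field $v'$ on $N'$, and $\Delta v'=0$ by analyticity. Now $v-v'$ lies in $H^1_0(N)$ and is harmonic inside $N$, so it vanishes. Thus $\nu=0$, proving the claim.

We define $\beta$ using the right inverse $\mathsf{B}^\ast(\mathsf{B}\mathsf{B}^\ast)^{-1}$. The resulting operator $\mathsf{G}$ is bounded on each $H^j(N)$, $j\geq0$, and $\mathsf{G}\circ\chi$ is the sum of an interior pseudodifferential operator of order zero and a smoothing operator. This gives the estimate.
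\end{proof}

\subsubsection{Sources supported in the tube}

By a \emph{force} we mean a $1$-form $f$ supported in $T$. It acts on vector fields by $f[v]=t^{-4}\int f(v)\vol_{g_W}$. A $4$-form $K$ supported in $T$ and a $3$-form $\xi$ define a force
\[
\FF(K,\xi)[v]=t^{-4}\int K\wedge\Lie_v\xi .
\]
For a section $\zeta=(\alpha,b)$ of $TQ\oplus\mathfrak{z}_W$ let $v_\zeta=\tilde\alpha+t^{-1}by$, where $\tilde\alpha$ is the horizontal lift of $\alpha$. These are the approximate symmetries of the tube. Define the \emph{moment} $m(f)$, and a norm on forces, by
\[
\int_Q\langle m(f),\zeta\rangle=f[v_\zeta],\qquad [\![f]\!]=|tf|_k+\|m(f)\|_{H^{k-1}(Q)} .
\]
Note that also $\|t\,m(f)\|_{H^k}\leq C[\![f]\!]$. Fix a non-zero bump function $\varpi\geq0$ with compact support in $(0,1)$, and call the forces $\varpi(r/t)\,v_\zeta^\flat$ \emph{slow}. A slow force is determined by its moment.

\begin{lemma}\label{lem:bilinear}
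We have $[\![\FF(K,\xi)]\!]\leq Ct^{-1}\|K\|\,\|\xi\|_T$. The factor $t^{-1}$ can be omitted if $K$ or $\xi$ is $Z$--invariant on every fibre.
\end{lemma}

\begin{proof}
Submultiplicativity gives $|t\FF(K,\xi)|_k\leq C\|K\|\,\|\xi\|_T$. For the moment, we use
\begin{equation}\label{eq:Lie}
\begin{aligned}
\Lie_{\tilde\alpha}\xi&=\nabla_{\tilde\alpha}\xi+\textstyle\sum(\nabla_i\alpha_j)\,e^i\wedge\iota_{e_j}\xi+O(t)\,\alpha\otimes\xi,\\
\Lie_{by/t}\,\xi&=t^{-1}\,b\cdot\xi+\textstyle\sum e^i\wedge\iota_{(\nabla_ib)y/t}\,\xi .
\end{aligned}
\end{equation}
Here the term $O(t)$ comes from the curvature of $W$, and $b\cdot\xi$ is the fibrewise action of $\mathfrak{z}$. Wedge with $K$ and integrate over the fibres. The coefficients of $\nabla\alpha$ and $\nabla b$ are bounded in $H^k(Q)$ by $C\|K\|\,\|\xi\|_T$, and those of $\alpha$ and $t^{-1}b$ obey the same bound in $H^{k-1}(Q)$. The fibre integral of $K\wedge b\cdot\xi$ vanishes if $K$ or $\xi$ is invariant.
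\end{proof}

\begin{lemma}\label{lem:tube}
For small $t$ there is a linear map $\mathsf{S}$ from forces to $4$-forms supported in $T$, with $\|\mathsf{S}f\|\leq C[\![f]\!]$, such that $f-\FF(\mathsf{S}f,\varphi_0)$ is a slow force with moment in $\mathfrak{k}$.
\end{lemma}

\begin{proof}
Given a $\gtwo$--structure $\varphi$, identify $4$-forms $K$ with matrices $X\in\mathfrak{g}_2^\perp\subset\mathfrak{gl}(7)$ by requiring $K\wedge(B\cdot\varphi)=\langle X,B\rangle\vol$ for all $B\in\mathfrak{gl}(7)$.

\emph{Step 1: the flat tube.} On $\R^7$, with $t=1$, the operator $\FF(\,\cdot\,,\varphi)$ is $X\mapsto-\partial_jX_{ij}$. Let $\Omega$ be the closure of $B^3\times B^4$. Bogovski\u{\i}'s operator solves $\Div w=h$ for functions $h$ with support in $\Omega$ and integral zero. It preserves the support condition and gains one Sobolev derivative \cite{CM}.

Suppose that $f$ is supported in $\Omega$ and annihilates $\R^7\rtimes\mathfrak{g}_2$. Solve $-\partial_jX_{ij}=f_i$ with $X\in\mathfrak{gl}(7)$. The $\mathfrak{g}_2$--component $Y$ of $X$ has integral zero, so $Y_{ij}=\partial_lU_{ijl}$ with $U$ skew in $i,j$. Following Belinfante, set
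\[
X'_{ij}=\partial_l(U_{ijl}+U_{lij}+U_{lji}).
\]
The bracket is skew in $j,l$, so $X'$ is divergence-free, and the skew part of $X'$ is $Y$. Thus $X-X'$ is a solution with values in $\mathfrak{g}_2^\perp$.

The $\Gamma$--invariant part of $\R^7\rtimes\mathfrak{g}_2$ is $\R^3\rtimes(\mathfrak{so}(3)\oplus\mathfrak{z})$. Slow forces supported in $\Omega$ realise every functional on it. We obtain an operator $P_0$, gaining one derivative, which solves the equation for $\Gamma$--invariant forces on $\Omega$ modulo slow forces. Now take $\chi_0\in C^\infty_c(B^3)$ with integral one, let $\tau_a$ be translation by $a\in\R^3$, and put
\[
P=\int_{\R^3}\tau_a\circ P_0\circ\chi_0\circ\tau_{-a}\,da .
\]
This does the same on $\R^3\times B^4$. It is bounded from $H^j$ to $H^{j+1}$ for all $j\geq0$, commutes with each $\partial_{x_i}$, and enlarges supports in $x$ by a bounded amount.

\emph{Step 2: solving modulo slow forces.} Let $\eta$ be small and $t\ll\eta$. Cover $Q$ by balls of radius $\eta$ with bounded overlap. On the doubled balls use normal coordinates and radially parallel frames. Temporarily replace $\partial_{x_i}$ by $\eta\,\partial_{x_i}$ in the norms.

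Cut $f$ by a partition of unity, apply $P$ at scale $t$ to each piece, and call the sum $K$. Since $P$ commutes with $\partial_{x_i}$, we have $\|K\|\leq C|tf|_k$, with $C$ independent of $\eta$. In each chart $\varphi_0$ and the frames differ from the flat ones by $O(\eta)$. Hence $f-\FF(K,\varphi_0)$ is a slow force plus an error $f'$ with $|tf'|_k\leq C\eta|tf|_k$.

Fix $\eta$ with $C\eta<\frac12$, and return to the original, equivalent, norms after summing the Neumann series. We get an operator $P_1$ such that $\|P_1f\|\leq C|tf|_k$ and $f-\FF(P_1f,\varphi_0)$ is slow. By \eqref{eq:Fermi} and Lemma \ref{lem:bilinear}, this slow force has norm at most $C[\![f]\!]$.

\emph{Step 3: slow forces.} Let $f$ be slow. On $Q$, the divergence
\[
\Gamma(\Sym^2T^\ast Q)\oplus\Omega^1(\mathfrak{z}_W)\to\Gamma(TQ\oplus\mathfrak{z}_W)
\]
has surjective symbol and cokernel $\mathfrak{k}$. So we can solve $-\Div(h,j)\equiv m(f)$ modulo $\mathfrak{k}$, with $\|(h,j)\|_{H^k}+t\|(h,j)\|_{H^{k+1}}\leq C[\![f]\!]$. Let $K$ correspond under $\varphi_W$ to the symmetric tensor
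\[
X=\varpi(r/t)\Big(c_1h+c_2\sum e^i\odot(j_iy/t)^\flat\Big).
\]
Then $\|K\|\leq C[\![f]\!]$ and $\FF(K,\varphi_W)=-\Div_{g_W}X$. The vertical fields $\varpi\,j_iy$ are divergence-free along the fibres. The Levi-Civita connection of $g_W$ differs on $T$ from the direct sum connection by $O(t)$. Therefore, for suitable constants $c_1,c_2$, the force $\FF(K,\varphi_W)$ is the slow force with moment $-\Div(h,j)$, up to an error of norm at most $Ct\|K\|$. By \eqref{eq:Fermi} and Lemma \ref{lem:bilinear}, the same is true of $\FF(K,\varphi_0)$.

Steps 2 and 3 together solve the problem up to an error $Ct[\![f]\!]$. A second Neumann series removes it.
\end{proof}

By averaging, we may assume that $\mathsf{G}$ and $\mathsf{S}$ are $\mathcal{A}$--equivariant.

\subsection{The approximate solution}\label{sec:approx}

Let $\omega$ be a family of ends. Rescale it by a large fixed factor $R$, and put $t=R\epsilon$ and $\delta=R^{-4}$. We may then assume that $\omega$ is defined for $r>\frac14$ and that $a_i=O(\delta r^{-3})$. Constants are also independent of $\delta$ from now on.

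Cut off the $a_i$ radially between $r=\frac14$ and $r=\frac12$. Then $\omega_i=\omega_i^0+d_fa_i$ is defined on all of $W$, and $\mu=\mu^0+d_fa_0$ with $a_0=\frac16\sum a_i\wedge(\omega_i+\omega_i^0)$. For a tensor $\xi$ on $W$ write $\xi^t(x,y)=\xi(x,y/t)$. Define
\begin{gather*}
\tilde\varphi=\varphi_0+d\Big(t\chi\sum(e^i\wedge a_i)^t\Big),\qquad
\tilde\psi=\Theta(\varphi_0)+d\Big(t\chi\big(a_0-\sum\ast_Qe^i\wedge a_i\big)^t\Big),\\
K_0=\big(\Theta(\varphi_\omega)-\psi_\omega\big)^t .
\end{gather*}
The form $K_0$ is supported in $T$, is $Z$--invariant on each fibre, and is $O(\delta)$. In the exterior derivatives only $d_f$ produces a factor $t^{-1}$. Together with \eqref{eq:Fermi} this gives
\begin{equation}\label{eq:error}
\begin{gathered}
\tilde\varphi=\varphi_0+\chi(\varphi_\omega-\varphi_W)^t+O(\delta t\hat r^{-3}),\\
\Theta(\tilde\varphi)=\tilde\psi+K_0+E,\qquad E=O(\delta t\hat r^{-3}).
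\end{gathered}
\end{equation}
The quadrupole enters through the next computation.

\begin{lemma}\label{lem:moment}
$|t\FF(K_0,\tilde\varphi)|_k\leq C\delta t$, and $m(\FF(K_0,\tilde\varphi))=(\Div\sigma,0)+O(\delta t)$ in $H^{k-1}(Q)$.
\end{lemma}

\begin{proof}
As $\tilde\varphi$ is closed, $\FF(K_0,\tilde\varphi)$ is the density $v\mapsto-dK_0\wedge\iota_v\tilde\varphi$. By \eqref{eq:Bianchi} this equals $dE\wedge\iota_v\tilde\varphi$, which proves the first claim.

By Lemma \ref{lem:bilinear} we may replace $\tilde\varphi$ by $\varphi_\omega^t$ in the second claim, and use \eqref{eq:Lie}. The $\mathfrak{z}$--component of the moment vanishes, because $K_0$ and $\varphi_\omega$ are invariant and have only components of even vertical degree. For the horizontal component write $\vol_{\varphi_\omega}=e^{123}\wedge\mu'$. Omitting the superscript $t$, we have
\begin{align*}
K_0\wedge e^i\wedge\iota_{e_j}\varphi_\omega&=e^{123}\wedge\big(3\delta_{ij}(\mu'-\mu)-(\omega_i\wedge\omega_j)_0\big),\\
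K_0\wedge\nabla_{\tilde\alpha}\varphi_\omega&=3\,e^{123}\wedge\nabla_{\tilde\alpha}(\mu'-\mu).
\end{align*}
Let $p$ be the fibre integral of $3(\mu'-\mu)$. That of $(\omega_i\wedge\omega_j)_0$ is $\sigma_{ij}$, by Stokes' theorem. So, up to $O(\delta t)$, the moment pairs with $\alpha$ to give
\[
\int_Q\big(p\Div\alpha+dp(\alpha)-\langle\sigma,\nabla\alpha\rangle\big)=\int_Q\langle\Div\sigma,\alpha\rangle .\qedhere
\]
\end{proof}

\subsection{Existence}

We prove the second half of Theorem \ref{thm:main}. All tensors in this subsection are $\mathcal{A}$--invariant.

We first cancel the moment found in Lemma \ref{lem:moment}. Let $\vartheta$ be the global angular form of $W$. It is a dilation-invariant $3$-form with integral one on the links, and it is closed because $\dim Q=3$. Let $\chi_1$ vanish near $0$ and equal $1$ on $[\frac12,\infty)$. By hypothesis, $\Div\sigma$ is closed and the closed $5$-form $d\chi\wedge\Div\sigma\wedge\vartheta$ pairs trivially with compactly supported cohomology. It is therefore $d\Xi_1$ for a smooth form $\Xi_1=O(\delta)$. Put
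\[
\Xi=t^4\big(\Xi_1-\chi\,\chi_1(r/t)\Div\sigma\wedge\vartheta\big),\qquad J_0=d\Xi=t^4\Div\sigma\wedge d\big(\chi_1(r/t)\vartheta\big).
\]
Then $\|\Xi\|\leq C\delta t$. The form $J_0$ is supported in $T$, and up to $O(\delta t^2)$ it is the product of $\Div\sigma$ and a vertical $4$-form with fibre integral $t^4$.

The force $\FF_0(\xi)[v]=t^{-4}\int J_0\wedge\iota_v\xi$ satisfies $[\![\FF_0(\xi)]\!]\leq C\delta\|\xi\|_T$. Moreover $|t\FF_0(\tilde\varphi)|_k\leq C\delta t$ and $m(\FF_0(\tilde\varphi))=(\Div\sigma,0)+O(\delta t)$. By Lemma \ref{lem:moment},
\[
f_0=\FF_0(\tilde\varphi)-\FF(K_0,\tilde\varphi)\quad\text{satisfies}\quad[\![f_0]\!]\leq C\delta t .
\]

\subsubsection{A fixed point problem}
We look for an exact $3$-form $\xi$ and a $4$-form $K$ supported in $T$ such that
\[
\varphi=\tilde\varphi+\xi\quad\text{satisfies}\quad d\Theta(\varphi)=J:=d(K_0+K)+J_0 .
\]
Put $\mathcal{N}(\xi)=\Theta(\tilde\varphi+\xi)-\Theta(\tilde\varphi)-L\xi$ and
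\[
f(\xi,K)=f_0+\FF_0(\xi)-\FF(K_0,\xi)-\FF(K,\tilde\varphi-\varphi_0)-\FF(K,\xi).
\]
Integration by parts gives
\begin{equation}\label{eq:force}
t^{-4}\int J\wedge\iota_v\varphi=\big(f(\xi,K)-\FF(K,\varphi_0)\big)[v].
\end{equation}
Consider the map $(\xi,K)\mapsto(\xi',K')$ defined by
\[
K'=\mathsf{S}f(\xi,K),\qquad \xi'=-\mathsf{G}\big(\mathcal{N}(\xi)+E-\Xi-K'\big).
\]
It sends $(0,0)$ to a point of norm at most $C_0\delta t$. We estimate its Lipschitz constant on the ball of radius $2C_0\delta t$.

Since $\|\tilde\varphi-\varphi_0\|\leq C\delta$ and $\Theta$ is analytic, $\mathcal{N}$ has Lipschitz constant $C\delta$. So does $\FF_0$, and by Lemma \ref{lem:bilinear} so do the last three terms of $f$. Indeed, $K_0$ is $Z$--invariant; $\tilde\varphi-\varphi_0$ is $Z$--invariant on $T$ up to $O(\delta t)$, by \eqref{eq:error}; and in $\FF(K,\xi)$ the loss $t^{-1}$ is absorbed by the radius of the ball. Hence, if $\delta$ is small, the map is a contraction of this ball for all small $t$. Let $(\xi,K)$ be its fixed point. By \eqref{eq:error} and Lemma \ref{lem:Green},
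\begin{equation}\label{eq:fixed}
d\Theta(\varphi)=J+d{\ast Du}.
\end{equation}

\subsubsection{The source is conserved}
By Lemma \ref{lem:tube}, the right-hand side of \eqref{eq:force} is a slow force $f_\ast$ with moment $(\alpha_\ast,b_\ast)\in\mathfrak{k}$. Let $v\in\mathrm{Lie}\,\mathcal{A}$ restrict to the Killing field $\alpha$ on $Q$. The form $\varphi-\varphi_0$ has an invariant primitive, so $\iota_v\varphi$ is closed and cohomologous to $\iota_v\varphi_0$. Thus
\[
f_\ast[v]=t^{-4}\int J_0\wedge\iota_v\varphi_0=\int_Q\langle\Div\sigma,\alpha\rangle=0 .
\]
By (S) we may take $v=b_\ast y$, which gives $b_\ast=0$. Then $f_\ast$ is horizontal. Every $v\in\mathrm{Lie}\,\mathcal{A}$ is linear on the fibres of $W$ and has horizontal part $\tilde\alpha$, so taking $\alpha=\alpha_\ast$ gives $\alpha_\ast=0$. Hence $J\wedge\iota_v\varphi=0$ for \emph{all} vectors $v$.

\subsubsection{The gauge term vanishes}
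Wedge \eqref{eq:fixed} with $\iota_u\varphi$, use \eqref{eq:Bianchi} and integrate by parts. This gives $\langle Du,\Lie_u\varphi\rangle_{L^2}=0$. We have $|\varphi-\varphi_0|+r|\nabla\varphi|\leq C\delta$, so
\[
\|Du\|_{L^2}\leq\|\Lie_u(\varphi-\varphi_0)\|_{L^2}\leq C\delta\big(\|\nabla u\|_{L^2}+\|u/r\|_{L^2}\big)\leq C\delta\|Du\|_{L^2}.
\]
The last step uses Hardy's inequality in codimension $4$ and the elliptic estimate $\|u\|_{H^1}\leq C\|Du\|_{L^2}$. For small $\delta$ we conclude that $Du=0$.

Therefore $d\Theta(\varphi)=J$, and $\varphi$ is torsion-free outside $T$. Now fix $\delta$ and set $\varphi_\epsilon=\varphi$. The convergence required in Definition \ref{def:limit} follows from \eqref{eq:error} and $\|\xi\|\leq Ct$. \qed

\subsection{The obstruction}

We prove the first half of Theorem \ref{thm:main}. Let $\varphi=\varphi_\epsilon$ be as in Definition \ref{def:limit}. Choose the rescaling in \S\ref{sec:approx} so that $\Sigma=\partial T$ lies in the region of convergence. For a form on $\Sigma$ let $|\cdot|_{C^1}$ be the $C^1$ norm of its components, regarded as functions on the unit sphere bundle. Let $\pi_\ast$ be $t^{-4}$ times integration over the links.

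If $\zeta$ is a closed $4$-form and $\xi$ a closed $3$-form on $\Sigma$, then
\begin{equation}\label{eq:links}
\pi_\ast(\zeta\wedge\iota_{\tilde\alpha}\xi)=\pi_\ast\zeta\wedge\iota_\alpha\bar\xi+O\big(|\zeta|_{C^1}|\xi|_{C^1}|\alpha|\big)
\end{equation}
pointwise on $Q$, where $\bar\xi$ is the average of the horizontal component of $\xi$. To see this, note that each bihomogeneous component of $\zeta$ and $\xi$ is closed along the unit links, up to an error $Ct|\cdot|_{C^1}$. The links are rational homology spheres. So, up to such an error in $L^2$, the horizontal component of $\xi$ is constant along them and the components of vertical degree one are exact. Now apply Stokes' theorem on the links.

The forms $\zeta=\Theta(\varphi)-\tilde\psi$ and $\xi=\varphi-\tilde\varphi$ are closed and tend to zero in $C^1$. Since $\tilde\alpha$ is tangent to $\Sigma$, the form $\Theta(\varphi)\wedge\iota_{\tilde\alpha}\varphi=3\iota_{\tilde\alpha}\vol_\varphi$ restricts to zero there. In other words,
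\[
\tilde\psi\wedge\iota_{\tilde\alpha}\tilde\varphi+\zeta\wedge\iota_{\tilde\alpha}\varphi+\tilde\psi\wedge\iota_{\tilde\alpha}\xi=0\quad\text{on }\Sigma .
\]
Define a $1$-form $p_t$ by $\pi_\ast(\tilde\psi\wedge\iota_{\tilde\alpha}\tilde\varphi)=p_t(\alpha)e^{123}$. The components of $\tilde\psi$ of odd vertical degree are $O(t)$, so $\pi_\ast\tilde\psi$ is bounded. By \eqref{eq:links}, $p_t$ is bounded and $p_t+\pi_\ast\zeta\to0$ uniformly.

Next, $\int_T\Theta(\tilde\varphi)\wedge\Lie_{\tilde\alpha}\tilde\varphi=3\int_T\Lie_{\tilde\alpha}\vol_{\tilde\varphi}=0$. By Stokes' theorem, \eqref{eq:error} and Lemma \ref{lem:moment}, we have up to a fixed sign
\[
\int_Qp_t(\alpha)=t^{-4}\int_T(K_0+E)\wedge\Lie_{\tilde\alpha}\tilde\varphi\longrightarrow\int_Q\langle\Div\sigma,\alpha\rangle .
\]
So $\pi_\ast\zeta$ converges weakly to $\pm\Div\sigma$.

Finally let $\beta$ be a closed $2$-form with compact support in the interior of $N$. Stokes' theorem on $N\setminus T$ gives $\int_\Sigma\zeta\wedge\beta=0$. On $\Sigma$ the form $\beta$ is cohomologous to the pull-back of $\beta|_Q$, so $\int_Q\pi_\ast\zeta\wedge\beta=0$. Letting $t\to0$ completes the proof. \qed

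\begin{remark*}
The proof identifies $\Div\sigma$, up to sign and scale, with the flux of the closed $4$-form $\Theta(\varphi)$ through the links.
\end{remark*}

\section{Examples and applications}

\subsection{Local models}

To apply Theorem \ref{thm:B} to a given $3$-manifold we need an orbifold satisfying (S). We obtain one by solving a singular initial value problem for the evolution equations found by Chihara \cite{Chihara1,Chihara2}. For constant curvature such structures go back to Bryant and Salamon \cite{BS}.

\begin{lemma}\label{lem:germ}
Let $(Q,g)$ be a closed real analytic Riemannian spin $3$-manifold. A neighbourhood of the zero section in $\slashed{S}$ carries a torsion-free $\gtwo$--structure $\varphi_0$ which equals $\varphi_W$ along $Q$. It is invariant under $\SU_-$ and under the lifts of all Killing fields.
\end{lemma}

\begin{proof}
Identify the unit sphere bundle of $\slashed{S}$ with the principal spin bundle. Let $e(\tau)$ be a family of solder forms on it and $S(\tau)$ a family of symmetric tensors with $\det S>0$. For a triple of $1$-forms write $\hat e^1=e^2\wedge e^3$ and so on. Let $\theta$ be the Levi-Civita connection of $e$ and $\mathcal{E}$ its curvature, so that
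\[
de^i=-\varepsilon_{ijl}\theta^j\wedge e^l,\qquad d\theta=-\hat\theta+\mathcal{E}\hat e .
\]
Let $\tilde S$ be the adjugate of $S$. In these conventions Chihara's theorem says that
\[
\varphi_0=\det S\,e^{123}-\sum e^i\wedge\hat\theta^i+d\tau\wedge\sum(\tilde Se)^i\wedge\theta^i
\]
is torsion-free if
\[
\dot e=\tilde Se,\qquad \dot S=2\det S-(\tr\tilde S)S-\mathcal{E},\qquad \Div S=0 .
\]
The first two equations are the Hamiltonian flow of $\int(\det S+\tr\mathcal{E})\vol$ on the cotangent bundle of the space of metrics, with momentum $S\vol$. The Hamiltonian is diffeomorphism invariant, so $\Div S\otimes\vol$ is conserved.

Put $\rho=\sqrt{2\tau}$, which is $r^2/4$ in the flat case. Substitute $e=\rho\bar e$ and $S=\rho^{-1}(1+X)$. The flow becomes
\[
\rho\partial_\rho\bar e=\big(\tr X-X+O(X^2)\big)\bar e,\qquad \rho\partial_\rho X+2X=O(X^2)-\rho\,\mathcal{E}(\bar e),
\]
where $O(X^2)$ stands for polynomials in $X$. Now put $z=\sqrt\rho$ and $X=zY$. In the unknowns $w=(\bar e,\nabla\bar e,Y)$ this is the analytic Fuchsian system
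\[
z\partial_zw+\operatorname{diag}(0,0,5)\,w=z\,h(z,x,w,\nabla w).
\]
By the Fuchsian Cauchy--Kovalevskaya theorem \cite{BG}, it has a unique analytic solution for which $\bar e(0)$ is the solder form of $g$ and $Y(0)=0$. By uniqueness, $\bar e$ and $X$ are even in $z$ and invariant under the Killing fields. The conserved density $\Div S\otimes\vol$ tends to zero with $\rho$, and so vanishes.

Finally, $\theta$ is the connection form $\theta_0$ of $g$ plus $\rho$ times a horizontal form. In a frame pulled back from $Q$, the forms $\rho\theta_0^i$ and $\omega_i^0=\rho\hat\theta_0^i+d\rho\wedge\theta_0^i$ are smooth on $\slashed{S}$, and so is $\rho$. Hence $\varphi_0$ extends smoothly over the zero section, where it equals $\varphi_W$.
\end{proof}

\subsection{Flat connections}

\begin{lemma}\label{lem:PW}
If $(A,\Phi)$ solves \eqref{eq:PW} on a closed $3$-manifold, then $\Div(s_\Phi)_2$ is exact and $s_\Phi$ is invariant under all Killing fields.
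\end{lemma}

\begin{proof}
Up to a constant, $(s_\Phi)_2$ is the trace-free part $h_0$ of $h_{ij}=\langle\Phi_i,\Phi_j\rangle$. Since $\nabla_i\Phi_j$ is symmetric and trace-free, $\Div h=\frac12d|\Phi|^2$. Hence
\begin{equation}\label{eq:stress}
\Div h_0=\tfrac16\,d|\Phi|^2 .
\end{equation}

Let $\alpha$ be a Killing field and $u=\Phi(\alpha)$. We have $\nabla^\ast\nabla\alpha=\mathrm{Ric}(\alpha)$, while \eqref{eq:PW} gives $\nabla^\ast\nabla\Phi=-\mathrm{Ric}(\Phi)+\sum[\Phi_j,[\Phi_j,\Phi]]$. The cross term in $\nabla^\ast\nabla u$ vanishes because $\nabla\alpha$ is skew. Therefore $\nabla^\ast\nabla u=\sum[\Phi_j,[\Phi_j,u]]$, and pairing with $u$ shows that $\nabla u=0$. As $d_A\Phi=0$, the form $\nabla u$ is the covariant Lie derivative of $\Phi$ along $\alpha$. So every invariant polynomial in $\Phi$ is preserved by $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
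Let $N$ be the quotient by $\Gamma$ of a small tube in the manifold given by Lemma \ref{lem:germ}. Its normal connection preserves $\varphi_0$ and commutes with $\SU_-$, so it is the spin connection, and (S) holds. By Lemma \ref{lem:PW} and Theorem \ref{thm:B}, $s_\Phi$ is an adiabatic limit on $N$. This proves (i) and (ii).

Suppose that $g$ is locally irreducible. Then $TQ\oplus\slashed{S}$ has no local parallel sections, so by analyticity $\varphi_0$ has no local parallel vector fields. Thus there are finitely many contractible loops in $N\setminus Q$ whose holonomies have no common fixed vector. By (i) this remains true for $\varphi_\epsilon$ when $\epsilon$ is small. The only possible restricted holonomy groups other than $\gtwo$ are $1$, $\SU$ and $\mathrm{SU}(3)$ \cite{Joyce}, and each of them fixes a vector. This proves (iii).
\end{proof}

For example, take $G=\SU$. At a point where $\langle\Phi_i,\Phi_j\rangle$ has three distinct eigenvalues, the limit in (ii) is one of the triaxial metrics of Belinsk\u{\i} et al.\ \cite{BGPP}. These do not occur as ends of complete ALE spaces, so they cannot arise from the resolutions of \cite{JK,Majewski}.

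\subsection{Comparison of the two sides}\label{sec:compare}

On a Riemann surface the Hitchin map loses half of the moduli. In three dimensions the metrics can retain much more.

\begin{prop}
Let $G=\SU$ and let $g$ be real analytic. Consider solutions of \eqref{eq:PW} for which $\det\Phi$ vanishes somewhere but not identically. Among these, the quadrupole of the limit in Theorem \ref{thm:A} determines the representation $\pi_1(Q)\to\mathrm{PSL}(2,\C)$ up to conjugation in $\mathrm{Isom}(\mathbb{H}^3)$.
\end{prop}

\begin{proof}
Up to a constant, $h=\langle\Phi_i,\Phi_j\rangle$ is the pull-back of the hyperbolic metric by the equivariant harmonic map $\widetilde Q\to\mathbb{H}^3$. If two solutions have the same quadrupole, then \eqref{eq:stress} gives $h'=h+\lambda g$ with $\lambda$ constant. Both tensors are non-negative and degenerate somewhere, so $\lambda=0$. Near a point where $h$ is definite, the two harmonic maps differ by an isometry of $\mathbb{H}^3$. By analyticity they do so everywhere. Their images have non-empty interior, so this isometry conjugates the representations.
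\end{proof}

In the other direction, not every adiabatic limit comes from gauge theory. Let $Q$ be the $3$-sphere with a real analytic metric without Killing fields. Every solution of \eqref{eq:PW} has $\Phi=0$. Yet, by Lemma \ref{lem:germ} and Theorem \ref{thm:B}, every section $s$ with $d\Div s_2=0$ is an adiabatic limit, with no condition on its higher components. These sections form an infinite-dimensional space. A characterisation of the flat connections in terms of $\gtwo$--geometry must therefore use more than the torsion-free equations outside the tube.

\begin{thebibliography}{99}

\bibitem{BE} P. Baird and J. Eells, \emph{A conservation law for harmonic maps}, Lecture Notes in Math. 894, Springer, 1981, 1--25.

\bibitem{BG} M. S. Baouendi and C. Goulaouic, \emph{Singular nonlinear Cauchy problems}, J. Differential Equations 22 (1976), 268--291.

\bibitem{Barbosa} R. Barbosa, \emph{Harmonic Higgs bundles and coassociative ALE fibrations}, arXiv:1910.10742.

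\bibitem{Tbranes} R. Barbosa, M. Cveti\v{c}, J. J. Heckman, C. Lawrie, E. Torres and G. Zoccarato, \emph{T-branes and $G_2$ backgrounds}, arXiv:1906.02212.

\bibitem{BGPP} V. A. Belinsk\u{\i}, G. W. Gibbons, D. N. Page and C. N. Pope, \emph{Asymptotically Euclidean Bianchi IX metrics in quantum gravity}, Phys. Lett. B 76 (1978), 433--435.

\bibitem{BF} R. Bielawski and L. Foscolo, \emph{Deformations of hyperk\"ahler cones}, arXiv:2012.14895.

\bibitem{Bryant} R. L. Bryant, \emph{Some remarks on $G_2$-structures}, Proceedings of the G\"okova Geometry-Topology Conference 2005, 75--109.

\bibitem{BS} R. L. Bryant and S. M. Salamon, \emph{On the construction of some complete metrics with exceptional holonomy}, Duke Math. J. 58 (1989), 829--850.

\bibitem{Chihara1} R. Chihara, \emph{$G_2$-metrics arising from non-integrable special Lagrangian fibrations}, arXiv:1801.05540.

\bibitem{Chihara2} R. Chihara, \emph{$G_2$-manifolds and the ADM formalism}, arXiv:1806.00454.

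\bibitem{Corlette} K. Corlette, \emph{Flat $G$-bundles with canonical metrics}, J. Differential Geom. 28 (1988), 361--382.

\bibitem{Corvino} J. Corvino, \emph{Scalar curvature deformation and a gluing construction for the Einstein constraint equations}, Comm. Math. Phys. 214 (2000), 137--189.

\bibitem{CM} M. Costabel and A. McIntosh, \emph{On Bogovski\u{\i} and regularized Poincar\'e integral operators for de Rham complexes on Lipschitz domains}, Math. Z. 265 (2010), 297--320.

\bibitem{Donaldson} S. Donaldson, \emph{Adiabatic limits of co-associative Kovalev--Lefschetz fibrations}, arXiv:1603.08391.

\bibitem{Joyce} D. Joyce, \emph{Compact manifolds with special holonomy}, Oxford University Press, 2000.

\bibitem{JK} D. Joyce and S. Karigiannis, \emph{A new construction of compact torsion-free $G_2$-manifolds by gluing families of Eguchi--Hanson spaces}, arXiv:1707.09325.

\bibitem{KN} S. Kobayashi and K. Nomizu, \emph{Foundations of differential geometry}, vol.~I, Interscience, 1963.

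\bibitem{Kronheimer} P. B. Kronheimer, \emph{The construction of ALE spaces as hyper-K\"ahler quotients} and \emph{A Torelli-type theorem for gravitational instantons}, J. Differential Geom. 29 (1989), 665--683 and 685--697.

\bibitem{Majewski} V. F. Majewski, \emph{Spin(7)-orbifold resolutions}, arXiv:2509.16057.

\bibitem{MOT} Y. Mao, S.-J. Oh and Z. Tao, \emph{Initial data gluing in the asymptotically flat regime via solution operators with prescribed support properties}, arXiv:2308.13031.

\bibitem{PW} T. Pantev and M. Wijnholt, \emph{Hitchin's equations and M-theory phenomenology}, J. Geom. Phys. 61 (2011), 1223--1247.

\end{thebibliography}

\end{document}
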